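# Bounded Regret in Repeated Auctions with Strategic Bidders and Arbitrary Value Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller repeatedly auctions goods to $M$ strategic bidders who discount the future with effective horizon at most $H$. Their valuations are drawn in each round from private distributions that may depend arbitrarily on a public i.i.d. context. We show that the cost of not knowing these distributions does not grow with the number of rounds $T$. A randomized reserve pricing algorithm for second-price auctions has regret $O(H\log 2M)$ against the best personal posted prices, whatever the bidders believe about each other. A mechanism that also uses prepayments and subsidies has regret $O(H\log MH)$ against the *optimal dynamic mechanism* of a fully informed seller, in every Bayes–Nash equilibrium. Regret $\Omega(H)$ is unavoidable. Both constructions make it optimal for each bidder to report his own distribution almost exactly, although he knows that it will be used against him.

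## 1 Introduction

An ad exchange meets the same advertisers many times, does not know their demand, and must expect them to manipulate whatever it learns. How much revenue does this ignorance cost?

Drutsa [11] studied this question for second-price auctions in which each bidder has one *fixed* valuation, and obtained regret $O(\log\log T)$. In practice valuations vary from one good to the next. For unknown distributions of valuations, the known regret bounds are polynomial in $T$ [1, 10, 13, 14, 15]. These works treat strategic behavior as an obstacle to estimation. Their natural target is the rate achievable against myopic buyers, which cannot be better than $\sqrt T$ [17].

We show that the seller can do much better against strategic bidders. A bidder who maximizes his expected future surplus knows the distribution of his valuations. This distribution is a fixed private type, like the valuation in [11], and the seller can buy it from him. After $t$ rounds our seller knows it up to an error exponentially small in $t/H$, whereas sampling gives an error of order $t^{-1/2}$.

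The main contribution is a pair of regret bounds that depend neither on $T$, nor on the distributions, nor on the number of contexts. Theorem 1 uses only reserve prices. Theorem 2 competes with every dynamic mechanism that an informed seller could run. They rest on three ingredients:

- (a) rare audits that make reports accurate under arbitrary beliefs (Proposition 1);
- (b) a one-round upper bound on the revenue of any dynamic mechanism (Lemma 2);
- (c) an auction with prepaid tickets that nearly attains this bound in every equilibrium (Lemma 3).

## 2 Preliminaries: setup, background, and overview of results

**Setup of repeated auctions.** In each round $t=1,\dots,T$, a public context $x_t$ is drawn independently from a distribution $P$ on a finite set $\mathbb X$ of arbitrary size. Each bidder $m\in\{1,\dots,M\}$ then privately observes his valuation $v^m_t\in[0,1]$, drawn from $F^m_{x_t}$. Given $x_t$, these valuations are independent of each other and of the past.

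The *type* of bidder $m$ consists of $F^m=(F^m_x)_{x\in\mathbb X}$ and a discount rate $\gamma_m\in(0,\gamma_0]$, where $\gamma_0<1$. He knows his type and $P$. The seller knows $M$ and $H:=\lceil 1/(1-\gamma_0)\rceil$. The valuations of [11] correspond to one context and point masses.

The seller commits to a possibly randomized *mechanism*. In each round, after the valuations are observed, it collects an action from every bidder, allocates the good to at most one of them, and charges bounded payments of either sign. Participation is voluntary: in every round, each bidder has an action that guarantees a nonpositive payment. With allocation indicator $a^m_t$ and payment $p^m_t$, his surplus is $u^m_t=a^m_tv^m_t-p^m_t$. He maximizes $\mathbb E\sum_t\gamma_m^{t-1}u^m_t$. The seller's revenue is not discounted.

A *pricing algorithm* is a mechanism that runs second-price auctions with personal reserves $r\in[0,\infty]^M$, as in [11]. Each bidder sees his reserve and submits a bid in $[0,\infty)$. The highest bid that clears its reserve wins. The winner pays the larger of his reserve and the second-highest clearing bid. A bidder observes only the contexts and his own valuations, reserves, allocations and payments. The reserve $\infty$ plays the role of the barrage price of [11]. A reserve vector is *exclusive* if it has at most one finite coordinate.

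A bidder is *strategic* if, in each round, he takes the first action of a continuation plan that is optimal under some belief about his rivals' types, past play and strategies. Such beliefs may be wrong and may change between rounds. Future contexts, his own future valuations and the seller's future coins are evaluated under their true laws.

For Theorem 2 we consider *Bayes–Nash equilibria*. Here the types, and any initial signals about them, come from an arbitrary common prior that the seller does not know. In an equilibrium, every bidder is almost surely strategic.

**Benchmarks.** Let $\mathrm{Rev}(r;F_x)$ be the expected revenue of one second-price auction with reserves $r$ and truthful bids drawn from $F_x=(F^m_x)_m$. Put
$$\mathrm{Post}:=\mathbb E_x\sup_{r\text{ exclusive}}\mathrm{Rev}(r;F_x),\qquad \mathrm{SP}:=\mathbb E_x\sup_{r}\mathrm{Rev}(r;F_x).$$
Let $\mathrm{OPT}_T$ be the supremum of expected revenue over *all* mechanisms and all their Nash equilibria when the types are publicly known. Then $T\cdot\mathrm{Post}\le T\cdot\mathrm{SP}\le\mathrm{OPT}_T$, and $\mathrm{OPT}_T$ is also at least the revenue of repeating Myerson's auction [20]. For fixed valuations, all of these equal $T\max_m v^m$, the benchmark of [11].

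**Background on pricing algorithms.** For fixed valuations, the algorithm of [11] has regret $O(MH\log H\log\log T)$. For one buyer with a fixed valuation, Zuo [21] obtained the optimal regret $\Theta(H)$ using menus of lotteries. For one buyer with random valuations and a sufficiently regular demand curve, posted prices achieve $\tilde O(\sqrt T+H)$ [14].

For valuations linear in the context, [2] obtains $\tilde O(T^{2/3})$. With additive noise, [13] obtains polylogarithmic regret if the noise law is known, and $\tilde O(\sqrt T)$ if it is known up to location and scale. Deng, Lahaie and Mirrokni [10] obtain sublinear regret against an optimal dynamic mechanism in a contextual model. We know of no earlier bound that is subpolynomial in $T$ for arbitrary unknown distributions, even with one buyer and one context.

**Overview of our results.** In Section 3 we ask each bidder to forecast his own demand. The forecast is scored almost immediately, with small probability and small stakes, and is used for selling only after a delay. Discounting makes the small early stake outweigh the large late one. Section 4 sets reserves from the forecasts and obtains regret at most $31H\ln(40M)$. Section 5 obtains regret at most $160H\ln(16MH)$ against $\mathrm{OPT}_T$.

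**Related work.** Delaying the use of information is standard against discounting agents [1, 13, 14]. Kalai and Ledyard [16] established the general power of a patient planner over impatient agents. In static auctions, priors can be elicited from a bidder's rivals [3, 7]; here a bidder reports on himself.

We borrow several tools:

- exclusion of all but one bidder [11];
- the quadratic scoring rule [5] and random prices [4];
- ironing [20] and randomly shifted grids [6];
- prepayment of expected surplus [19], whose cost under unequal discounting is studied in [18];
- transfers that secure a bidder's expected utility against his rivals, as in Csóka's efficient mechanisms [8, 9].

## 3 Auditing mechanisms and accurate reports

**Phases and reports.** Fix an integer $K_0\ge40M$. Phase $l=0,1,\dots$ has precision $K_l:=K_0^{2^l}$ and lasts
$$L_l:=\lceil 6H\ln K_l\rceil\le 7H2^l\ln K_0 \tag{1}$$
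rounds, unless the game ends earlier.

Consider a phase of precision $K$. In its first round, each bidder privately sends a *report*. It consists of a number $g$ and numbers $q_j(x)$ for $j=1,\dots,K$ and $x\in\mathbb X$, all in $\{0,1/K,\dots,1\}$. Their intended meanings are $g\approx\gamma_m$ and $q_j(x)\approx\Pr(v^m\ge j/K\mid x)$.

Let $q^*_1(x)\ge\dots\ge q^*_K(x)$ be the numbers $q_j(x)$ in sorted order. The *reported distribution* $\hat F^m_x$ is the law on this grid with $\Pr(\hat v\ge j/K)=q^*_j(x)$. Let $w^m(x)$ be the Wasserstein distance between $F^m_x$ and $\hat F^m_x$, that is, the minimum of $\mathbb E|v-\hat v|$ over couplings. A report is *accurate* if
$$|g-\gamma_m|\le 1/K\quad\text{and}\quad\mathbb E_x w^m(x)\le 4/K .$$

Under an exclusive reserve vector, a report needs no separate channel. The outcome depends only on whether the bid lies in $[0,r^m)$ or in $[r^m,\infty)$. Each of these sets, if nonempty, can be split into one interval per report.

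**Audits.** After the first round of the phase, with probability $1/K$, the seller audits one uniformly chosen bidder. The audit occupies rounds $2,\dots,3H+1$ of the phase, grouped into $H$ triples. Each triple runs as follows.

1. In context $x$, the seller draws $j$ uniformly from $\{1,\dots,K\}$ and offers the good to this bidder alone at the price $j/K$. His *answer* is $\alpha=1$ if he buys and $\alpha=0$ otherwise.
2. He receives a prize with probability $[2-(\alpha-q_j(x))^2-g^2]/(2K)$.
3. He receives a prize with probability $g/K$.

No other goods are allocated during the audit. The prize is either the current good for free or one unit of money. Its expected worth $z$ to the bidder is $\mathbb E v^m_t$ in the first case and $1$ in the second.

**Definition 1.** A mechanism with these phases and audits is an *auditing mechanism* if it has two further properties.

- **(A1)** Answers and prizes are hidden from rivals and have no effects beyond those above. Before the last round of a phase, a report sent in that phase is hidden and affects only its sender's prizes.
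- **(A2)** For each bidder, $z>0$, and his expected surplus in any future round is at most $3z$ under any play.

**Proposition 1.** *In an auditing mechanism, every report that a strategic bidder sends in a complete phase is accurate.*

*Proof sketch.* Correcting an inaccurate report raises the discounted audit income by at least a constant times $\gamma^2z/(MK^4(1-\gamma))$. Everything else that the report can influence is worth at most $3z\gamma^{L-1}/(1-\gamma)$, where $L$ is the phase length. The second quantity is smaller, uniformly in $\gamma$ and $z$. The full proof is in Appendix A.1. ∎

## 4 audRP algorithm

The *audited reserve pricing* algorithm, audRP, takes $K_0=40M$ and uses the good as the prize, by setting reserve $0$ and excluding the rivals. Its parameter is a class $\mathcal R$, consisting either of the exclusive reserve vectors or of all reserve vectors.

Outside audits, phase $0$ excludes everyone. Phase $l\ge1$ uses the reports of phase $l-1$. Put $\delta=4/K_{l-1}$ and $\varepsilon=\sqrt{M\delta}$. In context $x$, the algorithm takes $\hat r\in\mathcal R$ maximizing $\mathrm{Rev}(\cdot\,;\hat F_x)$ and sets the reserves $(\hat r^m-\varepsilon)^+$. A maximizer exists because $\hat F_x$ is supported on a grid. The algorithm needs to know neither $T$ nor $P$.

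**Lemma 1.** *Consider a non-audit round of a phase $l\ge1$ that uses accurate reports. Suppose that the bids are truthful, or that $\mathcal R$ is the exclusive class and the selected bidder buys whenever his valuation exceeds his reserve. Then the expected revenue is at least $\mathbb E_x\sup_{r\in\mathcal R}\mathrm{Rev}(r;F_x)-4\sqrt{M\delta}$.*

These losses fall doubly exponentially in $l$, while the phase lengths only double. This gives our first theorem. Both proofs are in Appendix A.2.

**Theorem 1.** *Let the bidders be strategic, with arbitrary beliefs and arbitrary types such that $\mathbb E v^m_t>0$. The following hold for every $T$.*

*(a) With the exclusive class, audRP uses only reserves and bids, and its expected revenue is at least*
$$T\cdot\mathrm{Post}-31H\ln(40M).$$

*(b) With the class of all reserves and with reports sent alongside bids, its expected revenue is at least $T\cdot\mathrm{SP}-31H\ln(40M)$, provided that the bids outside audits are truthful.*

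For one bidder, $\mathrm{Post}$ is the Myerson revenue. If valuations are arbitrary deterministic functions of the context, it is the full surplus $\mathbb E\max_m v^m_t$.

The proviso in (b) concerns bids that the algorithm never uses for learning. Truthful bidding is dominant within such a round, but tacit collusion across rounds could upset it. The next section needs no such proviso.

## 5 audTA mechanism

**Upper bound for an informed seller.** An *$N$-grid auction* is specified by nondecreasing score functions $\varphi^m:\{0,\dots,N\}\to[-\infty,\infty)$. The seller draws independent uniform shifts $\xi^m\in[0,1)$. The *index* of a bid $b^m\in[0,1]$ is $\lfloor Nb^m+\xi^m\rfloor$. The good goes to the bidder whose index has the highest positive score, with ties resolved in favor of the smallest $m$.

Bidder $m$ thus wins exactly when $b^m\ge\theta^m$, where the threshold $\theta^m\in[0,1]\cup\{\infty\}$ depends only on $\xi^m$ and his rivals' indices. There are finitely many distinct $N$-grid auctions. For two bids of the same bidder,
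$$\Pr\nolimits_\xi(b\text{ and }b'\text{ have different indices})\le N|b-b'|. \tag{2}$$

For such an auction $A$ with independent truthful bids $v^m\sim F^m_x$, define
$$V(A;F_x,\gamma):=\mathbb E\sum_m a^m\big[\theta^m+\gamma_m(v^m-\theta^m)\big]\in[0,1],$$
where a term with $a^m=0$ is zero. This is the seller's income if the winner pays his threshold and each bidder prepays his discounted expected surplus one round earlier.

**Lemma 2.** *For every $N\ge 1$, we have $\mathrm{OPT}_T/T\le\min\{1,\ \mathbb E_x\max_A V(A;F_x,\gamma)+2/N\}$, where $A$ ranges over $N$-grid auctions.*

*Proof sketch.* The information rent created in a round can be charged in advance, but the fraction $1-\gamma_m$ of it is lost to discounting. What remains is a static problem, which we solve by ironing. The full proof is in Appendix A.3. ∎

**Ticket auctions.** The *audited ticket auction*, audTA, knows $T$ and the context distribution $P$. Its prizes are money. Set $N_0=16MH$, $N_l=N_0^{2^l}$ and $K_l=N_l^{11}$. The reports of a phase are published just before its last round and are in force throughout the next phase.

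In phase $l\ge1$, write $N=N_{l-1}$; in phase $0$, write $N=N_0$. Put
$$\delta=4N^{-11},\qquad\kappa=\delta N^3,\qquad\beta=1/N.$$
A subscript $t$ denotes the value in force in round $t$. The non-audit rounds of phases $l\ge1$ are called *auction rounds*.

In each round, a bidder who holds a *ticket* for that round may enter with a bid in $\{0,N^{-11},\dots,1\}$. He is then assigned a threshold $\theta^m$ and gets the good if his bid is at least $\theta^m$. Outside auction rounds, all thresholds are $\infty$.

In an auction round with context $x$, let $A_x$ be an $N$-grid auction that maximizes $V(\cdot\,;\hat F_x,g)$. Thresholds are drawn after the bids, in one of two branches.

- *Test branch*, with probability $1/N$. One uniformly chosen bidder gets a uniform threshold in $[0,1]$. The others get $\infty$.
- *Main branch*, otherwise. The threshold $\theta^m$ is that of $A_x$ if all rivals of $m$ entered, and $\infty$ if not.

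Note that $\theta^m$ is defined whether or not $m$ enters, and does not depend on his current action.

The *reference play* of an auction round is the one in which everyone enters and bids an independent draw $\hat v^m\sim\hat F^m_x$. Define
$$\hat S^m_x(\theta):=\mathbb E(\hat v^m-\theta)^+,\qquad C^m(x):=\mathbb E_{\rm ref}\,\hat S^m_x(\theta^m),\qquad\bar C^m:=\mathbb E_xC^m(x).$$
These quantities lie in $[0,1]$ and are used in all rounds of the phase. In phase $0$, they and $g$ are set to zero. There are two kinds of payments.

- An entrant pays $a^m\theta^m+\hat S^m_x(\theta^m)-C^m(x)-\beta$.
- In every round $t<T$, each bidder may buy a ticket for round $t+1$ at the price $g^m_{t+1}\bar C^m_{t+1}-\beta_t$. Everyone starts with a ticket for round $1$.

Between rounds, the seller may disclose anything about past tickets, entries, bids and auction outcomes. Participation is voluntary, and the surplus in a round is at most $1+1+2\beta\le3$. Hence audTA is an auditing mechanism.

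The fee $\hat S^m_x(\theta^m)$ is the reported value of the option that the entrant faces. It makes his expected surplus almost independent of his rivals' bids, so they can neither reward nor punish him. The prepaid refund $C^m(x)$ covers this fee on average, so even a bidder whose current valuation is zero wants to enter.

**Lemma 3.** *In every Bayes–Nash equilibrium of audTA, the following hold almost surely for every bidder and every round $t$.*

1. *If $t<T$, he buys the next ticket.*
2. *If he enters an auction round, his bid is within $N^{-3}$ of his valuation.*
3. *Given the types and everything that precedes the draw of $x_t$, the probability that he holds a ticket and does not enter is at most $\kappa_t$.*

*Proof sketch.* We use backward induction. Honest play secures a certain continuation surplus against any rivals. By the induction hypothesis, equilibrium play yields at most $2H\kappa_t$ more. The current action must therefore be almost optimal on its own, which forces the three claims. The full proof is in Appendix A.4. ∎

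**Theorem 2.** *For every $T$, every prior over types, every Bayes–Nash equilibrium of audTA, and almost every type profile,*
$$\mathrm{OPT}_T-\mathbb E[\text{revenue}\mid\text{types}]\le160\,H\ln(16MH).$$

The proof is in Appendix A.5. Appendix A.6 shows that equilibria exist when the prior has finite support and disclosures take finitely many values, with no restriction on the distributions $F^m_x$.

## 6 Discussion and extensions of the result

**Lower bound and optimality.** The $\Omega(H)$ bound of [1, 21] extends to mechanisms with subsidies. Appendix A.7 shows that regret $\frac14\sum_{t\le T}\gamma_0^{t-1}$ is unavoidable. For $T\ge H$, Theorem 2 is therefore optimal up to its logarithm, and Theorem 1(a) is optimal up to a constant for one bidder.

**Strategic behavior helps the seller.** Suppose that a single bidder simply bids his valuation and conveys nothing else. Take $2T$ equally likely contexts, each with its own fixed valuation drawn uniformly from $\{1/2,1\}$. In each round the context is new with probability at least $1/2$. In that case any reserve earns at most $1/2$ in expectation, while the benchmark earns $3/4$. In other rounds the regret is nonnegative. Every pricing algorithm thus has worst-case regret at least $T/8$. Against a strategic bidder with the same valuations, audRP has regret $O(H)$.

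**Regret dependence on $M$.** Drutsa [11] asked whether the linear dependence on $M$ can be improved, and whether an $\Omega(\log\log T)$ lower bound holds for $M\ge2$. For randomized algorithms and positive valuations, Theorem 1(a) gives a logarithmic dependence on $M$ and rules out any lower bound that grows with $T$. We make no claim about deterministic algorithms.

**Limitations.** The results use exact optimization by bidders who know their own distributions. The incentives in late phases are very small, and we have not tried to limit computation or the size of reports. Errors in self-knowledge have a bounded effect. Suppose each bidder optimizes under a distribution with positive mean that is within average Wasserstein distance $\eta$ of the true one. Running audRP with $\delta+\eta$ in place of $\delta$ then adds at most $4T\sqrt{M\eta}$ to the bound, by the same proof.

## 7 Conclusions

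Against discounting strategic bidders, the value of knowing the demand is bounded uniformly in the time horizon. It is of order $H$ up to a logarithmic factor. This holds for arbitrary context-dependent distributions, in every equilibrium, and even when the informed seller may use any dynamic mechanism. Whether the logarithmic factors are necessary remains open.

## A Full proofs

### A.1 Proof of Proposition 1

Fix a bidder and a complete phase, drop their indices, and discount to the first round of the phase. Recall that $\gamma\le1-1/H\le e^{-1/H}$.

*Step 1: audit income.* Put $\lambda=\gamma z/(2K)$. The expected surplus from a triple, discounted to its first round, is
$$\alpha(v-j/K)+\lambda\big[2+\gamma^2-(\alpha-q_j(x))^2-(g-\gamma)^2\big].$$
It is maximized by buying exactly when $v\ge j/K-\lambda(2q_j(x)-1)$. Let $\rho_j(x)$ be the probability of this event given $x$ and $j$. Let $\Phi(g,q)$ be the maximal expected discounted audit income in the phase after the report $(g,q)$. Define
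$$\mathrm{err}(g,q):=(g-\gamma)^2+\mathbb E_x\frac1K\sum_j(q_j(x)-\rho_j(x))^2 .$$

Suppose that $\mathrm{err}(g,q)>K^{-2}$. Let $(g',q')$ be obtained by rounding $(\gamma,\rho)$ to the nearest grid points. Send this report instead, but keep the old answering rule. For any number $c$, we have $\mathbb E[(\alpha-c)^2\mid x,j]=\rho_j(1-\rho_j)+(\rho_j-c)^2$. The two rounding errors contribute at most $1/(4K^2)$ each, so every triple gains at least $\lambda/(2K^2)$. The bidder is audited with probability $1/(MK)$, and therefore
$$\Phi(g',q')-\Phi(g,q)\ge\frac{\lambda}{2MK^3}\sum_{i=0}^{H-1}\gamma^{1+3i}\ge\frac{\gamma^2z\,(1-e^{-3})}{12MK^4(1-\gamma)}\ge\frac{\gamma^2z}{13MK^4(1-\gamma)}. \tag{3}$$

*Step 2: a profitable deviation.* Take any plan that sends such a report $(g,q)$. Consider the plan that sends $(g',q')$ and answers so as to attain $\Phi(g',q')$. In every other respect it imitates the original plan through round $L-1$, privately simulating the answers and prizes that the original plan would have produced. From round $L$ on, it takes actions that guarantee a nonpositive payment.

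By (A1), under any belief, the two plans have the same expected surplus through round $L-1$, apart from audit income. By (A2), the new plan loses at most
$$\frac{3z\gamma^{L-1}}{1-\gamma}\le\frac{3\gamma^2z}{K^5(1-\gamma)}\le\frac{3\gamma^2z}{40MK^4(1-\gamma)}$$
from round $L$ on. Here we used $L-3\ge5H\ln K$ and $K\ge40M$. Since $3/40<1/13$, the new plan is strictly better by (3). A strategic bidder's report thus satisfies $\mathrm{err}(g,q)\le K^{-2}$.

*Step 3: accuracy.* This inequality gives $|g-\gamma|\le1/K$. Put $d_j=\Pr(v\ge j/K\mid x)$ for $j=0,\dots,K+1$. Since $\lambda\le1/K$, both $\rho_j$ and $d_j$ lie in $[d_{j+1},d_{j-1}]$. Hence $\sum_{j=1}^K|\rho_j-d_j|\le2$.

The Wasserstein distance between $\hat F_x$ and the law of $v$ rounded down to the grid is $\frac1K\sum_j|q^*_j-d_j|$. Sorting does not increase the $\ell_1$ distance to the nonincreasing sequence $(d_j)$. Therefore
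$$w(x)\le\frac1K\sum_j|q_j(x)-\rho_j(x)|+\frac3K .$$
By the Cauchy–Schwarz inequality, $\mathbb E_xw(x)\le\sqrt{\mathrm{err}(g,q)}+3/K\le4/K$. ∎

Steps 1 and 3 also show that, in a complete phase, *every report that maximizes $\Phi$ is accurate*.

### A.2 Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* When a sale occurs, the revenue is the maximum of the largest cleared reserve and the second-highest clearing bid, if there is one. Indeed, the reserve of a clearing loser is at most his bid.

Write $r^\varepsilon=(r-\varepsilon)^+$, and suppose that $|v^m-\hat v^m|<\varepsilon$ for all $m$. Anyone who clears $r$ under one of these two bid vectors clears $r^\varepsilon$ under the other, strictly so if his new reserve is positive. Changing both the bids and the reserves in this way therefore loses at most $\varepsilon$.

Couple each $v^m$ optimally with $\hat v^m$, independently over $m$. By Markov's inequality, the supposition fails with probability at most $\sum_mw^m(x)/\varepsilon$. Put $\Delta_x=\varepsilon+\sum_mw^m(x)/\varepsilon$. Under either hypothesis of the lemma, and for every $r\in\mathcal R$, the expected revenue in context $x$ is at least
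$$\mathrm{Rev}(\hat r;\hat F_x)-\Delta_x\ge\mathrm{Rev}(r^\varepsilon;\hat F_x)-\Delta_x\ge\mathrm{Rev}(r;F_x)-2\Delta_x .$$
Finally, $\mathbb E_x\Delta_x\le\varepsilon+M\delta/\varepsilon=2\sqrt{M\delta}$. ∎

*Proof of Theorem 1.* Property (A1) holds by construction. Payments are nonnegative, so the expected surplus in a future round is at most $\mathbb Ev^m_t=z$, which gives (A2). By Proposition 1, all reports that are used are accurate.

In case (a), a purchase decision outside an audit is ignored by the algorithm and unseen by rivals. It also does not restrict the choice of a report. The selected bidder therefore buys whenever his valuation exceeds his reserve. So Lemma 1 applies in both cases.

Charge regret $1$ to every round of phase $0$ and to every audit round. Using (1) and $M/K_{l-1}\le40^{-2^{l-1}}$, the total regret is at most
$$L_0+\sum_{l\ge1}\Big(\frac{3H}{K_l}+8L_l\sqrt{\frac M{K_{l-1}}}\Big)\le H\ln K_0\Big(7.01+56\sum_{l\ge1}2^l40^{-2^{l-2}}\Big).$$
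The last sum is less than $0.422$, so this is at most $31H\ln K_0$. ∎

### A.3 Proof of Lemma 2

Fix a mechanism and a Nash equilibrium.

*Step 1: reduction to one round.* Let $U^m_t=\sum_{s\ge t}\gamma_m^{s-t}u^m_s$. Then
$$\sum_tu^m_t=\gamma_mU^m_1+(1-\gamma_m)\sum_tU^m_t. \tag{4}$$
Voluntary participation gives $\mathbb EU^m_t\ge0$. The expected revenue is therefore at most
$$\sum_t\sum_m\mathbb E\big[a^m_tv^m_t-(1-\gamma_m)U^m_t\big]\le T.$$
Fix $t$ and condition on $x_t=x$. It suffices to bound the inner sum by $\max_AV(A;F_x,\gamma)+2/N$.

*Step 2: information rent.* Fix a bidder and drop his index. Let $X(v)$ and $U(v)$ be the conditional expectations of $a_t$ and $U_t$ given $v_t=v$. He can stop paying, and he can behave from round $t$ on as if $v_t$ had been $v'$. Since $v_t$ is independent of the past and of all other valuations, for all $v,v'$ in a set $D$ of full measure we have
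$$U(v)\ge0,\qquad U(v)\ge U(v')+(v-v')X(v').$$
So $X$ is nondecreasing on $D$. Extend it to $[0,1]$ by $X(s)=\sup\{X(v):v\in D,\ v\le s\}$, with $\sup\emptyset=0$.

The function $s\mapsto\max\{0,\sup_{v'\in D}[U(v')+(s-v')X(v')]\}$ is nonnegative, nondecreasing and convex. At each $v\in D$ it equals $U(v)$ and has subgradient $X(v)$. Its right derivative at $s$ is thus at least $X(s)$, and so $U(v)\ge\int_0^vX(s)\,ds$ on $D$.

For $c\in[0,1)$, let $\Lambda_c=\{s:X(s)>c\}$ and $p_c=\inf\Lambda_c$; empty sets contribute zero below. Then
$$vX(v)-(1-\gamma)U(v)\le\int_0^1\mathbb 1\{v\in\Lambda_c\}\big[(1-\gamma)p_c+\gamma v\big]\,dc. \tag{5}$$

*Step 3: ironing.* Let $\iota$ be the index of $v$ and put $h_i=(i+1)/N$, so that $v\le h_\iota\le v+2/N$. For $i=0,\dots,N+1$, define
$$s_i=\Pr(\iota\ge i),\qquad G_i=\mathbb E\big[\mathbb 1\{\iota\ge i\}((1-\gamma)h_i+\gamma h_\iota)\big].$$
Let $\bar G$ be the least concave majorant of the points $(s_i,G_i)$ on $[0,1]$. Note that $\bar G(0)=0$.

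Suppose that $s:=\Pr(v\in\Lambda_c)$ lies in $(s_{i+1},s_i]$. Then $p_c\le h_i$, since otherwise $v\in\Lambda_c$ would imply $\iota>i$. The integrand of (5) therefore has expectation at most
$$(1-\gamma)h_is+\gamma\big(\mathbb E[\mathbb 1\{\iota>i\}h_\iota]+(s-s_{i+1})h_i\big).$$
This is affine in $s$, equals $G_i$ at $s_i$, and is at most $G_{i+1}$ at $s_{i+1}$. Hence it is at most $\bar G(s)$.

Let $\omega$ be the upper quantile of $v$, independently randomized at atoms. Then $\omega$ is uniform on $[0,1]$, and $\{v\in\Lambda_c\}=\{\omega\le s\}$ almost surely. So $\bar G(s)=\mathbb E[\mathbb 1\{v\in\Lambda_c\}\bar G'(\omega)]$. Integrating over $c$ bounds the expectation of (5) by $\mathbb E[X(v)\bar G'(\omega)]=\mathbb E[a_t\bar G'(\omega)]$. Since $\sum_ma^m_t\le1$, the sum over bidders is at most
$$\Psi:=\mathbb E\max\{0,\bar G_1'(\omega^1),\dots,\bar G_M'(\omega^M)\}.$$

*Step 4: an auction of value at least $\Psi-2/N$.* If the index $i$ has positive probability, let $\varphi(i)$ be the slope of $\bar G$ on $(s_{i+1},s_i)$. Give every other index the score of the nearest lower index of positive probability, or $-\infty$ if there is none. These scores are nondecreasing, and $\varphi(\iota)$ has the law of $\bar G'(\omega)$. By independence across bidders, the resulting auction satisfies $\mathbb E\sum_ma^m\varphi^m(\iota^m)=\Psi$.

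Given his rivals' indices, a bidder either never wins or wins exactly when $\iota\ge i$, where $i$ is the least index with its score. Such an $i$ has positive probability, and $s_i$ is either $1$ or a breakpoint of $\bar G$. Consequently
$$\mathbb E[\mathbb 1\{\iota\ge i\}\varphi(\iota)]=\bar G(s_i)=\max\{G_j:s_j=s_i\}=G_i .$$
His threshold satisfies $\theta\ge(i-\xi)/N\ge h_i-2/N$, and $v\ge h_\iota-2/N$. As there is at most one winner, $V\ge\Psi-2/N$. ∎

### A.4 Proof of Lemma 3

By Proposition 1, all reports in force are almost surely accurate. We include a bidder's private randomization in his information, so that his action is a function of that information. Fix a bidder and drop his index.

*Accounting.* Split his surplus into audit income and *market surplus*, the latter coming from tickets and entries. Let $\tau_s$ indicate that he holds a ticket for round $s$, with $\tau_{T+1}=0$. Let $\chi_s$ indicate that he enters. By telescoping, his discounted market surplus from round $t$ on equals $\tau_t\bar C_t+\sum_{s\ge t}\gamma^{s-t}y_s$, where
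$$y_s=\Big[\chi_s\big(a_s(v_s-\theta_s)-\hat S_{x_s}(\theta_s)+C_s(x_s)+\beta_s\big)-\tau_s\bar C_s\Big]+\tau_{s+1}\Big[(\gamma-g_{s+1})\bar C_{s+1}+\beta_s\Big]. \tag{6}$$
Here $a_s$ refers only to the ticket auction.

Suppose his own reports are accurate. Then the second bracket is within $\delta_s$ of $\beta_s$. Also, given the types, the past and $x_s$, the valuation $v_s$ is independent of $\theta_s$. Since $(v-\theta)^+$ is 1-Lipschitz in $v$, the variable
$$Y_s:=(v_s-\theta_s)^+-\hat S_{x_s}(\theta_s)+C_s(x_s)+\beta_s$$
satisfies
$$\big|\mathbb E[Y_s\mid\text{types and all that precedes }x_s]-\bar C_s-\beta_s\big|\le\delta_s, \tag{7}$$
*whatever his rivals do or report*.

We argue by backward induction. Assume that claim 3 holds in all rounds after $t$; this is vacuous for $t=T$. Let $I$ be his information when he acts in round $t$. Put $n_s=2$ for $s<T$ and $n_T=1$.

*Upper bound in equilibrium.* Let $s>t$. If he has no ticket, the first bracket of (6) is zero. If he has one, it is at most $Y_s-\bar C_s+(1-\chi_s)$, because $Y_s\ge-1$. By (7) and claim 3,
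$$\mathbb E[y_s\mid I]\le n_s\beta_s+2\delta_s+\kappa_s .$$

*Lower bound under a deviation.* Let him take any market action in round $t$ that includes buying the next ticket if $t<T$. Afterwards he buys every ticket, always enters, and bids his valuation rounded down to the bid grid. From round $t$ on, he also chooses his reports and answers so as to maximize audit income.

His expected audit income is then at least what it is in equilibrium. His reports in force remain accurate, by the remark that ends Appendix A.1. Rounding the bid loses at most $\delta_s$. So (7) gives, for $s>t$,
$$\mathbb E[y_s\mid I]\ge n_s\beta_s-3\delta_s .$$

We have $5\delta_s+\kappa_s\le2\kappa_t$ and $\gamma/(1-\gamma)\le H-1$. Since the deviation is not profitable, the following holds almost surely.

> **(∗)** No market action that includes buying the next ticket (if $t<T$) raises $\mathbb E[y_t\mid I]$ above its equilibrium value by more than $2(H-1)\kappa_t$.

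From now on we drop the subscript $t$ from the parameters. Recall that $N\ge16MH$ and $\kappa=4N^{-8}$.

*Claim 1.* Buying the ticket raises $y_t$ by at least $\beta-\delta>2H\kappa$. By (∗), he buys it.

*Claim 2.* Every bid $b$ yields $a(v-\theta)\le(v-\theta)^+$. With probability $1/(MN)$ his threshold is uniform, and then the expected shortfall is $(b-v)^2/2$. Comparing with the rounded valuation and using (∗), we get
$$(b-v)^2\le2MN\big(\delta+2(H-1)\kappa\big)\le4MHN\kappa\le N^{-6}.$$
Claim 2 now holds in round $t$ for all bidders.

*Claim 3.* Outside auction rounds, entering raises $y_t$ by at least $\beta>2H\kappa$, so a ticket holder enters.

In an auction round, condition on the types, the past and $x_t=x$. Couple each rival's valuation optimally with a reference bid, independently across rivals, and use the same seller's coins in both plays. A rival's absence can only replace $\hat S_x(\theta)$ by zero. So $\hat S_x(\theta)$ exceeds its reference value only if some rival enters with an index different from his reference index. By (2) and claim 2, this has probability at most $MN^{-2}+N\sum_jw^j(x)$.

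Put $Z=\mathbb E[\sum_jw^j(x_t)\mid I]$. Bidding the rounded valuation gives $a(v-\theta)\ge0$. Relative to staying out, entering with this bid therefore raises $\mathbb E[y_t\mid I]$ by at least
$$\beta+C(x_t)-\mathbb E[\hat S_{x_t}(\theta)\mid I]\ge\beta-MN^{-2}-NZ .$$
If $Z\le MN^{-3}$, this is at least $7/(8N)>2H\kappa$, and a ticket holder enters by (∗).

Let $J$ be his information just before $x_t$ is drawn. Given $J$, the pair $(x_t,v_t)$ is independent of the types and of the reports in force. Hence $Z=\zeta(J,x_t)$, where $\zeta(J,x)=\mathbb E[\sum_jw^j(x)\mid J]$. Accuracy gives $\mathbb E_x\zeta(J,x)\le M\delta$. By Markov's inequality, for almost every $J$, the contexts with $\zeta(J,x)>MN^{-3}$ have $P$-measure at most $\delta N^3=\kappa$. Since $x_t$ is independent of the types and the whole past, claim 3 follows. ∎

### A.5 Proof of Theorem 2

Condition on the types. By Lemma 3, everyone always holds a ticket. Credit to round $t$ the amounts $g^m_t\bar C^m_t$ collected in round $t-1$, and credit every other transfer to the round in which it is made. Let $\Pi_t$ be the revenue credited to round $t$.

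In an auction round,
$$\Pi_t\ge\sum_m\big[g^m\bar C^m-C^m(x_t)-2\beta\big]+Q,\qquad Q:=\sum_m\chi^m\big(a^m\theta^m+\hat S^m_{x_t}(\theta^m)\big)\ge0 .$$
Condition also on the past, and couple the round with the reference play as in Appendix A.4. Let $Q_{\rm ref}\le M+1$ be the reference value of $Q$, with the payments $a^m\theta^m$ of the test branch omitted.

We have $Q\ge Q_{\rm ref}$ unless someone stays out or some index differs. By Lemma 3 and (2), this exception has probability at most
$$M\kappa+MN(N^{-3}+\delta)\le2M/N^2\le1/(8N).$$

The fees $\hat S^m$ in $Q_{\rm ref}$ cancel the refunds $C^m(x_t)$ in expectation. The rest of $Q_{\rm ref}$ has expectation $1-1/N$ times the expected threshold payment in $A_{x_t}$ under $\hat F_{x_t}$. Moreover, $\bar C^m$ is at least $1-1/N$ times the expected surplus of bidder $m$ in that auction. Hence
$$\mathbb E\,\Pi_t\ge\Big(1-\frac1N\Big)\mathbb E_xV(A_x;\hat F_x,g)-\frac{2M}N-\frac{M+1}{8N}.$$

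The same coupling shows that every $N$-grid auction $A$ satisfies
$$|V(A;F_x,\gamma)-V(A;\hat F_x,g)|\le(N+1)\sum_mw^m(x)+\delta .$$
The right side has mean at most $3MN\delta$. The optimality of $A_x$ and Lemma 2 now give
$$\frac{\mathrm{OPT}_T}T-\mathbb E\,\Pi_t\le\frac3N+3MN\delta+\frac{2M}N+\frac{M+1}{8N}\le\frac{6M}N .$$

For the remaining rounds we use $\mathrm{OPT}_T/T\le1$. A non-audit round of phase $0$ has regret at most $1+2M/N_0\le9/8$. An audit round has regret at most $2+M+1/8\le4M$. The expected number of audit rounds is at most $\sum_l3H/K_l\le6H/K_0$, so audits contribute less than $1$ in total.

By (1), $L_l\le77H2^l\ln N_0$. Also $M/N_{l-1}\le16^{-2^{l-1}}$. The total regret is thus at most
$$1+77H\ln N_0\Big(\frac98+6\sum_{l\ge1}2^l16^{-2^{l-1}}\Big).$$
The last sum is less than $0.141$, so this is at most $160H\ln N_0$. ∎

### A.6 Existence of equilibria

Suppose that the prior has finite support and that the seller's disclosures take finitely many values. For instance, she may bill the conditional mean of each auction payment given the context, reports, actions and allocation. This changes no expected payoff.

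The action sets of audTA are finite. Apart from his valuations, a bidder therefore has finitely many possible sequences of observations and actions. Represent his strategy by its realization plan. For each sequence ending in round $t$, this plan gives the probability of taking the listed actions upon the listed observations, as a function of $v_1,\dots,v_t$.

These plans form a nonempty, convex, weak\*-compact subset of a finite product of $L^\infty$ spaces. Valuations are independent given the types and contexts. Expected payoffs are therefore multilinear in finitely many integrals of the plans against $1$ and $v_t$, and so are jointly continuous. A game with nonempty compact convex strategy sets in locally convex Hausdorff spaces, and with continuous payoffs that are affine in each player's own strategy, has a Nash equilibrium [12]. ∎

### A.7 The lower bound

Take one context and $\gamma_m=\gamma_0$ for all $m$. Bidder 1 has a fixed valuation $v$, equal to $1/2$ or $1$ with equal probabilities. All other valuations are zero. Then $\mathrm{OPT}_T=T\cdot\mathrm{Post}=Tv$.

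In any equilibrium of any mechanism, the expected regret equals
$$\mathbb E\sum_tv(1-a^1_t)+\sum_m\mathbb E\sum_tu^m_t .$$
By (4) and voluntary participation, conditionally on bidder $m$'s own type we have $\mathbb E\sum_tu^m_t\ge\mathbb EU^m_1\ge0$.

Put $\Gamma=\sum_{t\le T}\gamma_0^{t-1}$ and $B=\mathbb E[\sum_t\gamma_0^{t-1}a^1_t\mid v=1/2]$. For the low type, the first term is at least $(\Gamma-B)/2$. The high type can imitate the low one, so for him $\mathbb EU^1_1\ge B/2$. Averaging over the two types gives regret at least $\Gamma/4$. ∎
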